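\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Existence of global solutions and return to rest\\ for a rigid body moving freely in a Boltzmann gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rigid body of arbitrary smooth shape translates and rotates in $\R^3$ under the impacts of the molecules of a gas. The gas obeys the Boltzmann equation with a cutoff kernel, is reflected by Maxwell's law, and is at equilibrium at infinity. We prove that this free boundary problem has a global renormalized solution for every initial velocity of the body and every initial gas density of finite relative entropy. Newton's laws hold in the form of a balance of total momentum. The proof is a topological fixed point argument on the motion of the body, with velocity averaging used only away from its surface. As an application, we show for positive kernels that the body comes to rest, however fast it is launched. The only possible exception is the spin of a specularly reflecting body of revolution.
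\end{abstract}

\section{Introduction}

\subsection{The gas--body model and its variants}

The density $f(t,x,v)\ge0$ of a rarefied gas satisfies the Boltzmann equation $\T f=Q(f)$. Here $\T=\partial_t+v\cdot\nabla_x$, $Q=Q^+-Q^-$ and
\[
Q^+(f)=\iint_{\R^3\times\mathbb S^2}B\,f'f'_*\,dv_*d\sigma,\qquad
Q^-(f)=\iint_{\R^3\times\mathbb S^2}B\,ff_*\,dv_*d\sigma .
\]
As usual, $f_*,f',f'_*$ are the values of $f$ at $v_*$, $v'=v-((v-v_*)\cdot\sigma)\sigma$ and $v_*'=v+v_*-v'$. The kernel $B\ge0$ is a measurable function of $|z|$ and $|z\cdot\sigma|$, where $z=v-v_*$. We assume throughout that
\begin{equation}\label{kernel}
A(z):=\int_{\mathbb S^2}B\,d\sigma\le C(1+|z|).
\end{equation}
This covers hard spheres, Maxwellian and hard potentials with angular cutoff, and the collisionless gas.

We immerse in the gas a body of mass $m>0$ and positive definite inertia matrix $J$. At time $0$ its centre of mass is the origin and it occupies $S_0$, the closure of a bounded open set with $C^2$ boundary. At time $t$ it occupies $S(t)=X(t)+R(t)S_0$, with $R(t)\in SO(3)$, and the gas fills $\Omega(t)=\R^3\setminus S(t)$. The motion is determined by the curve $\xi=(P,L)$ of linear and angular momenta:
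\begin{equation}\label{motion}
\dot X=V:=P/m,\qquad \dot Ry=\omega\times Ry,\qquad \omega:=RJ^{-1}R^{\top}L,\qquad X(0)=0,\quad R(0)=\mathrm{Id}.
\end{equation}
The body has velocity field $u(t,x)=V+\omega\times(x-X)$ and kinetic energy $K=\frac12(V\cdot P+\omega\cdot L)$.

A molecule on the surface of the body is described by coordinates $(t,y,c)$, where
\begin{equation}\label{coord}
x=X(t)+R(t)y,\qquad v=u(t,x)+R(t)c,\qquad y\in\partial S_0,\quad c\in\R^3 .
\end{equation}
Let $\nu(y)$ be the unit normal pointing into $S_0$. We write $\gamma f$ for the trace of $f$, and $\gamma_\pm f$ for its restriction to $\{\pm c\cdot\nu>0\}$. Let $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ be the state of the gas at infinity, and let the body have the same temperature. Maxwell's reflection operator, with accommodation coefficient $\alpha\in[0,1]$, is
\[
\K b\,(c)=(1-\alpha)\,b\bigl(c-2(c\cdot\nu)\nu\bigr)+\alpha\,\av{b/M}\,M(c),\qquad
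\av g:=\sqrt{2\pi}\int_{c\cdot\nu>0}g(c)\,M(c)\,c\cdot\nu\,dc .
\]
Note that $\av1=1$. The model reads
\begin{subequations}\label{model}
\begin{align}
&\T f=Q(f)\quad\text{for }x\in\Omega(t),\label{boltz}\\
&\gamma_-f=\K\gamma_+f,\label{bc}\\
&\dot\xi=\int_{\partial S_0}(F,\;Ry\times F)\,dS(y),\qquad F=\int_{\R^3}\gamma f\;v\;(c\cdot\nu)\,dc,\label{newton}
\end{align}
\end{subequations}
with initial data $f(0)=f_0$ and $\xi(0)=\xi_0$.

\smallskip
Earlier results keep either the collisions or the free motion of the body. Without a body, global solutions for large data are due to DiPerna and Lions \cite{DL}, and to Lions \cite{Linf} for a gas at equilibrium at infinity. Fixed walls were treated by Hamdache \cite{Ham}, Arkeryd and Cercignani \cite{AC} and Mischler \cite{Mis}, who obtained \eqref{bc} as an equality. Duan and Zhang \cite{DZ} studied a wall with a small prescribed oscillation.

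The motion of a free body has been studied mainly for $B=0$, by Caprino, Marchioro and Pulvirenti \cite{CMP}, Aoki, Cavallaro, Marchioro and Pulvirenti \cite{ACMP} and Chen and Strauss \cite{CS}; see also the monograph \cite{BCM}. These works concern small velocities and special geometries, typically a disc or a cylinder in rectilinear motion, and they give algebraic rates of approach to the limiting velocity. Koike \cite{Koi} added a linear interaction with a background, and Tsuji and Aoki \cite{TA} computed collisional flows numerically. For viscous fluids, weak solutions with free bodies and large data are classical \cite{DE,Fei}. To our knowledge, no global existence result is available for \eqref{model} with the nonlinear collision operator, and it was not known whether the gas stops the body. We address both questions, with no assumption of smallness, convexity or symmetry.

\smallskip
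The strategy comes from the work of Andreianov and Girard \cite{AG} on Hughes' model of pedestrian evacuation. There, the flux of a scalar conservation law jumps across a curve which depends on the solution. They freeze the curve and recover it by Schauder's theorem, using a Lipschitz bound. They apply velocity averaging only away from the curve. On the curve itself they require nothing but conservation, which passes to the limit without any control of the traces. This last point is decisive for \eqref{model}. The force $F$ is a second moment of the trace, and the known estimates do not give its convergence. We therefore express \eqref{newton} as a conservation law for the gas and the body together, as is also done for viscous fluids \cite{DE}.

The other borrowed ingredients are the following. The treatment of the collision terms adapts \cite{DL,Lcomp}. The use of the Darroz\`es--Guiraud information \cite{DG} with the biting lemma is taken from \cite{Mis}, and the defect measure in the momentum flux from Lions and Masmoudi \cite{LM}. The study of large times by time translations goes back to Desvillettes \cite{Des}.

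\subsection{Framework and general results}

We use the following notation.

\smallskip\noindent
$\bullet$ $\OO=\{(t,x):t>0,\ x\in\Omega(t)\}$. Functions on $\OO\times\R^3$ are extended by zero inside the body.

\smallskip\noindent
$\bullet$ $\Sigma(t_1,t_2)=(t_1,t_2)\times\partial S_0\times\R^3$ carries the measure $d\lambda=|c\cdot\nu|\,dt\,dS\,dc$, and $\Sigma_\pm$ is its part where $\pm c\cdot\nu>0$. These objects do not depend on the motion. The operator $\K$ is positive and preserves the integral in $c$ against $|c\cdot\nu|$.

\smallskip\noindent
$\bullet$ A \emph{line} is a curve $s\mapsto(s,x+sv,v)$, $s\ge0$, and its \emph{segments} are its maximal pieces outside the body. A function $g$ is \emph{absolutely continuous along lines} if, for a.e.\ $(x,v)$, it is absolutely continuous on each bounded part of each segment, up to the end points. The derivative is $\T g$, and the values at the end points define $\gamma g$ and $g(0)$; see Lemma~\ref{lines}. Then $g(t)$ is defined for every $t$.

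\smallskip\noindent
$\bullet$ With $h(s)=s\log s-s+1$, the relative entropy, its dissipation and the Darroz\`es--Guiraud information are
\[
H(f)=\iint_{\Omega(t)\times\R^3}M\,h(f/M),\qquad
D(f)=\frac14\int B\,(f'f_*'-ff_*)\log\frac{f'f'_*}{ff_*}\,dx\,dv\,dv_*d\sigma,
\]
\[
I(f)=\frac1{\sqrt{2\pi}}\int_{\partial S_0}\bigl(\av{h(g)}-h(\av g)\bigr)\,dS,\qquad g=\gamma_+f/M(c).
\]
All three are nonnegative. Terms with a factor $\alpha$ are omitted when $\alpha=0$. We assume
\begin{equation}\label{data}
f_0\ge0,\qquad \xi_0\in\R^6,\qquad E_0:=H(f_0)+K(0)<\infty .
\end{equation}

\noindent
$\bullet$ A \emph{test field} on $[t_1,t_2]$ is a field $\chi\in C^1_c([t_1,t_2]\times\R^3;\R^3)$ which equals $a_1(t)+a_2(t)\times x$, with $a_1,a_2\in C^1$, in a neighbourhood of $\{(t,x):x\in S(t)\}$. The total momentum along $\chi$ is
\[
\Pi(t;\chi)=P\cdot(a_1+a_2\times X)+L\cdot a_2+\iint f\,v\cdot\chi\,dx\,dv .
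\]

\begin{definition}
Let $\xi$ be continuous. A measurable function $f\ge0$ is a \emph{mild solution} of \eqref{boltz} if it is absolutely continuous along lines, $Q^\pm(f)$ are integrable on bounded parts of almost all segments, and $\T f=Q(f)$.
\end{definition}

\begin{definition}\label{sol}
A pair $(f,\xi)$ with $\xi\in C([0,\infty);\R^6)$ is a \emph{solution} of \eqref{model} if the following holds.
\begin{itemize}
\item $f$ is a mild solution of \eqref{boltz}, $f(0)=f_0$ and $\xi(0)=\xi_0$.
\item The equality \eqref{bc} holds almost everywhere, and $\sup_{t\ge0}\int_{\Sigma(t,t+1)}\gamma f\,|c\cdot\nu|\,d\lambda<\infty$.
\item There is a measurable family $(\m_t)$ of measures on $\R^3$, with values in the nonnegative symmetric matrices, such that for all $t\ge0$
\begin{equation}\label{entropy}
H(f(t))+K(t)+\frac12\tr\m_t(\R^3)+\int_0^t\bigl(D(f)+\alpha I(f)\bigr)\le E_0,
\end{equation}
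and, for every test field $\chi$ on any interval $[t_1,t_2]\subset[0,\infty)$,
\begin{equation}\label{balance}
\bigl[\Pi(t;\chi)\bigr]_{t_1}^{t_2}=\int_{t_1}^{t_2}\Bigl(\Pi(t;\partial_t\chi)+\iint f\,v\otimes v:\nabla\chi+\int\nabla\chi:d\m_t\Bigr)dt .
\end{equation}
\end{itemize}
\end{definition}

\begin{remark}
By \eqref{entropy}, $Q^\pm(f)/(1+f)$ is locally integrable; see Step~1 in Section~\ref{secmain}. Hence $\T\log(1+f)=Q(f)/(1+f)$ in distributions on $\OO\times\R^3$, and $f$ is a renormalized solution in the sense of \cite{DL}.
\end{remark}

\begin{remark}\label{nodefect}
The defect measure $\m$ does not enter the law which gives $\xi$ in terms of $f$. Fix $a_1,a_2\in\R^3$ and $\zeta\in C_c^1(\R^3)$ equal to $1$ on the unit ball. Set $\chi_\ell(x)=\zeta(x/\ell)(a_1+a_2\times x)$. The symmetric part of $\nabla\chi_\ell$ is bounded uniformly in $\ell\ge1$ and vanishes for $|x|<\ell$. As $\m_t$ has bounded mass, \eqref{balance} yields
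\begin{equation}\label{exact}
\bigl[P\cdot(a_1+a_2\times X)+L\cdot a_2\bigr]_0^t
=\lim_{\ell\to\infty}\Bigl(\int_0^t\!\!\iint f\,v\otimes v:\nabla\chi_\ell-\Bigl[\iint f\,v\cdot\chi_\ell\Bigr]_0^t\Bigr).
\end{equation}
Thus the body gains exactly the linear and angular momentum which the gas loses. If $f$ is bounded and decays rapidly in $v$, Green's formula shows that \eqref{exact} is equivalent to \eqref{newton}. We do not prove this equivalence for general renormalized solutions. It would require the local conservation of momentum in the gas, which the theory of \cite{DL} does not provide even without a body.
\end{remark}

The fixed point theorem we use is Schaefer's form of Schauder's theorem \cite[Theorem 11.3]{GT}.

\begin{lemma}\label{schaefer}
Let $\mathcal I$ be a continuous map of a Banach space into itself which sends bounded sets to relatively compact sets. If the solutions of $\xi=\tau\mathcal I(\xi)$, $0<\tau\le1$, form a bounded set, then $\mathcal I$ has a fixed point.
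\end{lemma}

We apply it to a truncated model. A \emph{truncation} is a measurable function $\theta(t,x,v,v_*,\sigma)\in[0,1]$ which is invariant under $v\leftrightarrow v_*$ and under $(v,v_*)\leftrightarrow(v',v_*')$. Replacing $B$ by $\theta B$ defines $Q_\theta$ and $D_\theta$. The next proposition serves both to remove the truncation and to study large times. In it, the initial rotations $R_n(0)$ in \eqref{motion} may be arbitrary.

\begin{proposition}\label{stab}
Let $\xi_n$ be continuous on $[0,T_n]$, with $T_n\to\infty$. Let $f_n$ be a mild solution of $\T f_n=Q_{\theta_n}(f_n)$ outside the corresponding body, where the truncations $\theta_n$ tend to $1$ locally in measure. Assume that, for some $C_0$ and all $T>0$:
\begin{itemize}
\item[(H1)] $H(f_n(t))+K_n(t)+\int_0^{t}(D_{\theta_n}(f_n)+\alpha I(f_n))\le C_0$ for all $t\le T_n$;
\item[(H2)] $\limsup_n\int_{\Sigma(t,t+1)}\gamma f_n|c\cdot\nu|\,d\lambda\le C_0$ for all $t\ge0$;
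\item[(H3)] $r_n:=\gamma_-f_n-\K\gamma_+f_n\to0$ in $L^1(\Sigma_-(0,T),\lambda)$;
\item[(H4)] if $\chi=\chi(x)$ is a test field on $[0,T]$ for all the motions, then the functions $\Pi_n(\cdot\,;\chi)$ are equicontinuous on $[0,T]$.
\end{itemize}
Then, along a subsequence, $(\xi_n,X_n,R_n)\to(\xi,X,R)$ and $\iint f_n(t)\varphi\to\iint f(t)\varphi$ locally uniformly in $t$. Here $\varphi(x,v)$ is any measurable function with bounded support in $x$ and $|\varphi|\le C(1+|v|)$.

The limit $f$ is a mild solution of \eqref{boltz} outside the limit body. It satisfies \eqref{bc} and the bound in (H2). For every $t$, the quantities $H(f(t))$, $\int_0^tD(f)$ and $\alpha\int_0^tI(f)$ do not exceed the lower limits of their counterparts in (H1).
\end{proposition}

Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{kernel} and let $\alpha\in[0,1]$. For all data satisfying \eqref{data}, problem \eqref{model} has a global solution in the sense of Definition~\ref{sol}.
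\end{theorem}

We make no claim of uniqueness. Nonuniqueness of renormalized solutions has recently been announced for the periodic hard-sphere equation without a body \cite{OAI}.

\subsection{Application: return to rest}

The next statement applies to every solution, and not only to those we construct.

\begin{theorem}\label{rest}
Assume in addition that $B>0$ almost everywhere and that $\R^3\setminus S_0$ is connected. Let $(f,\xi)$ be a solution of \eqref{model}. Then, as $t\to\infty$,
\[
\max_{y\in\partial S_0}\bigl|u(t,X+Ry)\cdot R\nu(y)\bigr|\to0,\qquad
\iint_{\Omega(t)\times\R^3}(f(t)-M)\,\varphi(x-X(t),v)\to0\quad\text{for all }\varphi\in C_c(\R^6).
\]
If $\alpha>0$, or if $S_0$ is not a body of revolution, then $V(t)\to0$ and $\omega(t)\to0$.
\end{theorem}

The exception is real: for $\alpha=0$, a homogeneous ball can spin forever in the gas $f=M$. Unlike the results of \cite{CMP,ACMP,CS} for $B=0$, Theorem~\ref{rest} gives no rate.

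\subsection{Outline}

Section~\ref{secmain} proves Proposition~\ref{stab} and deduces Theorem~\ref{main} from the existence of approximate solutions. These are built in Section~\ref{secfix} by a fixed point argument on $\xi$. Section~\ref{secrest} proves Theorem~\ref{rest}. The appendix treats free transport outside a moving body.

\section{Proof of the main result}\label{secmain}

We rely on two classical compactness results.

\begin{lemma}[Velocity averaging \cite{GLPS,DL}]\label{aver}
Let $g_n$ and $\T g_n$ be supported in a fixed compact set and weakly relatively compact in $L^1(\R^7)$. Then $\int g_n\varphi(v)\,dv$ is relatively compact in $L^1(\R^4)$ for every $\varphi\in L^\infty_{\rm loc}(\R^3)$.
\end{lemma}

\begin{lemma}[Biting lemma \cite{BC}]\label{bite}
Let a sequence be bounded in $L^1$ of a finite measure space. Then there are a subsequence and increasing measurable sets $Z_i$, whose union has full measure, such that the subsequence is equi-integrable on each $Z_i$.
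\end{lemma}

\begin{proof}[Proof of Proposition~\ref{stab}]
We work on bounded time intervals, with $n$ large, and do not relabel subsequences. For $k\in\mathbb N$, $k\ge1$, let $\beta_k(s)=s/(1+s/k)$. As $k\to\infty$, both $\beta_k(s)$ and $s\beta_k'(s)$ increase to $s$, and $\beta_k'$ increases to $1$. Moreover $s\beta_k'\le\beta_k\le k$ and $\beta_k'\le k/(1+s)$.

\smallskip
\emph{Step 1: equi-integrability.} Young's inequality
\begin{equation}\label{young}
sz\le h(s)+e^z-1
\end{equation}
and (H1) give $\iint_Yf_n(t)\varphi\le C_0+\iint_YMe^\varphi$ for all measurable $Y\subset\R^6$ and $\varphi\ge0$. Let $U\subset\R^3$ be a ball. The choice $\varphi=(1+|v|^2)/4$ gives
\begin{equation}\label{energy}
\iint_{U\times\R^3}(1+|v|^2)f_n(t)\le C\,(C_0+|U|).
\end{equation}
The choice $\varphi=\Lambda(1+|v|)$, with $\Lambda$ large, shows that the functions $(1+|v|)f_n(t)$, for all $n$ and $t$, lie in a weakly compact subset of $L^1(U\times\R^3)$. In particular
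\begin{equation}\label{tail}
\lim_{\Lambda\to\infty}\ \sup_{n,t}\iint_{U\times\R^3}(1+|v|)\,f_n(t)\,\mathbf 1_{\{f_n>\Lambda\text{ or }|v|>\Lambda\}}=0,
\end{equation}
and $\varrho_n:=\int(1+|v|)f_n\,dv$ is locally equi-integrable.

Write $Q_n^\pm=Q_{\theta_n}^\pm(f_n)$. Then $Q_n^-=f_nA_n$, where $A_n=\iint\theta_nBf_{n*}\,dv_*d\sigma\le C(1+|v|)\varrho_n$. Separating the collisions for which $f_n'f'_{n*}>\Lambda f_nf_{n*}$, we get for $\Lambda>1$
\[
Q_n^+\le\Lambda Q_n^-+\frac{d_n}{\log\Lambda},\qquad d_n\ge0,\qquad \|d_n\|_{L^1}\le4C_0 .
\]
Hence $Q_n^\pm/(1+f_n)$, and so $\beta_k'(f_n)Q_n^\pm$ for fixed $k$, are equi-integrable on bounded subsets of $[0,\infty)\times\R^6$.

\smallskip
\emph{Step 2: convergence of the motions.} By (H1) the $\xi_n$ are uniformly bounded, so $X_n$ and $R_n$ are uniformly Lipschitz. Apply Green's formula \eqref{green} on $(t_1,t_2)$ to $\beta_k(f_n)\varphi$, with $\varphi\in C^1_c(\R^6)$. The boundary and transport terms are at most $C_\varphi k|t_2-t_1|$, and the collision term is controlled by Step~1. Thus the functions $t\mapsto\iint\beta_k(f_n(t))\varphi$ are equicontinuous.

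By the Arzel\`a--Ascoli theorem, $\beta_k(f_n(t))$ converges weakly-$*$ to some $\bar\beta_k(t)$, locally uniformly in $t$. By \eqref{tail}, $f_n(t)$ then converges in the stated sense to $f(t):=\sup_k\bar\beta_k(t)$. The lower semicontinuity of $H$ follows from convexity, applied on compact subsets of $\Omega(t)\times\R^3$.

Up to time $T$ all the bodies stay in a fixed ball. Take $\chi$ equal to $a_1+a_2\times x$ on a larger ball. We have just seen that the functions $\iint f_nv\cdot\chi$ are equicontinuous. By (H4), so are the functions $P_n\cdot(a_1+a_2\times X_n)+L_n\cdot a_2$. Since $a_1,a_2$ are arbitrary, the $\xi_n$ are equicontinuous. We may therefore assume that $\xi_n\to\xi$ locally uniformly and that $(X_n,R_n)\to(X,R)$ in $C^1_{\rm loc}$.

\smallskip
\emph{Step 3: averaging away from the body.} Let $\OO$ be the limit gas region and $\zeta\in C_c^1(\OO\times\R^3)$. For large $n$ the support of $\zeta$ does not meet the $n$-th body, so Lemma~\ref{aver} applies to $\zeta\beta_k(f_n)$. On compact subsets of the interior of the limit body, $f_n=0$ for large $n$. The surface of the body has measure zero. With \eqref{tail} we conclude that
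\begin{equation}\label{strong}
\int f_n\varphi(v)\,dv\to\int f\varphi(v)\,dv\quad\text{in }L^1_{\rm loc}([0,\infty)\times\R^3)\qquad\text{whenever }|\varphi|\le C(1+|v|).
\end{equation}

\emph{Step 4: the collision terms.} By \eqref{strong} and dominated convergence in $v$, $A*f_n\to A*f$ in $L^1_{\rm loc}$. The difference $A*f_n-A_n=\iint(1-\theta_n)Bf_{n*}$ tends to zero in $L^1_{\rm loc}$, by \eqref{tail} and because $\theta_n\to1$. So
\begin{equation}\label{loss}
A_n\to A*f\quad\text{in }L^1_{\rm loc}([0,\infty)\times\R^6).
\end{equation}

We may assume that $\varrho_n$ converges almost everywhere. The sets $Y_i=\{t+|x|\le i,\ \sup_n\varrho_n\le i\}$ then exhaust $[0,\infty)\times\R^3$ up to a null set. Consider $Bf_nf_{n*}$ on $Y_i\times\R^6\times\mathbb S^2$. Its integral over the set where one of $f_n,f_{n*},|v|,|v_*|$ exceeds $\Lambda$ is uniformly small, by \eqref{kernel}, \eqref{tail} and $\varrho_n\le i$. Elsewhere it is dominated by the integrable function $\Lambda^2B\mathbf 1_{\{|v|,|v_*|\le\Lambda\}}$. It is therefore weakly relatively compact in $L^1$. The same holds with $1$ in place of $B$.

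Testing against tensor products and using \eqref{strong}, we find $f_nf_{n*}\rightharpoonup ff_*$. Since $\theta_n\to1$, it follows that
\[
\theta_nBf_nf_{n*}\rightharpoonup Bff_*\quad\text{and}\quad\theta_nBf_n'f'_{n*}\rightharpoonup Bf'f'_*\qquad\text{in }L^1(Y_i\times\R^6\times\mathbb S^2).
\]
The second limit is obtained from the first by the isometry $(v,v_*)\mapsto(v',v'_*)$. The function $(a,b)\mapsto(a-b)\log(a/b)$ is convex and homogeneous of degree one, which gives the lower semicontinuity of $\int_0^tD$.

We also obtain $Q_n^+\rightharpoonup Q^+(f)$ in $L^1(Y_i\times\R^3)$. Let $G_k$ be the weak $L^1_{\rm loc}$ limit of $\beta_k'(f_n)Q_n^+$, and $N_k$ the weak-$*$ limit of $f_n\beta_k'(f_n)$. We have $0\le1-\beta_k'(f_n)\le2\Lambda/k+\mathbf 1_{\{f_n>\Lambda\}}$. The equi-integrability of $Q_n^+$ on $Y_i\times\R^3$, and \eqref{tail}, then give
\begin{equation}\label{mono}
G_k\uparrow Q^+(f),\qquad N_k\uparrow f\qquad\text{almost everywhere as }k\to\infty .
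\end{equation}

\emph{Step 5: the limit is a mild solution.} Let $b_k$ be the weak-$*$ limit of $\beta_k(\gamma f_n)$ on $\Sigma$, and let $b=\sup_kb_k$. By (H2), $\int_{\Sigma(t,t+1)}b\,|c\cdot\nu|\,d\lambda\le C_0$. In particular $b<\infty$ almost everywhere.

Write Green's formula for $\beta_k(f_n)\varphi$, with $\varphi\in C_c^1([0,\infty)\times\R^6)$. By Step~2, the boundary values of $\varphi$ in the coordinates \eqref{coord} converge uniformly, with bounded supports. So we can pass to the limit, using \eqref{loss}. By Lemma~\ref{lines}(iii), $\bar\beta_k$ has a representative which is absolutely continuous along lines, with
\begin{equation}\label{eqk}
\T\bar\beta_k=G_k-N_k\,(A*f),\qquad\gamma\bar\beta_k=b_k .
\end{equation}
This representative is weakly-$*$ continuous in time, so it coincides with $\bar\beta_k(t)$ for every $t$.

Along almost every line, $A*f$ is locally integrable. Consider a piece $[s_1,s_2]$ of a segment, where $s_2$ is either a time of impact on the body or a time at which $f<\infty$. In both cases $\sup_k\bar\beta_k(s_2)<\infty$. Since $N_k\le\bar\beta_k$, Gronwall's lemma gives
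\[
\bar\beta_k(s)\le\bar\beta_k(s_2)\exp\int_{s_1}^{s_2}A*f\qquad\text{for }s\in[s_1,s_2].
\]
So $f$ is bounded on this piece and $Q^-(f)=f\,(A*f)$ is integrable there. We integrate \eqref{eqk} and let $k\to\infty$ by monotone convergence, using \eqref{mono}. This shows that $Q^+(f)$ is integrable too, that $f$ is a mild solution, and that $\gamma f=b$.

\smallskip
\emph{Step 6: the boundary condition.} If $\alpha=0$, then $\K$ commutes with $\beta_k$, and $|\beta_k(\gamma_-f_n)-\K\beta_k(\gamma_+f_n)|\le|r_n|$. So each $b_k$ satisfies \eqref{bc}, and so does $b$.

Let $\alpha>0$ and $g_n=\gamma_+f_n/M(c)$. On $\Sigma_-$ we have $\alpha\av{g_n}M\le\gamma_-f_n+|r_n|$. Integrate this against $\min(1,|c\cdot\nu|)\,d\lambda$. By (H2) and (H3), $\av{g_n}$ is bounded in $L^1((0,T)\times\partial S_0)$. Let $Z_i$ be the sets given by Lemma~\ref{bite}.

Set $e_n=\av{g_n}\,h(g_n/\av{g_n})\ge0$. Then $\av{e_n}=\av{h(g_n)}-h(\av{g_n})$, so $e_nM$ is bounded in $L^1(\lambda)$ by (H1). For $\Lambda>e$,
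\[
g_n\le\Lambda\av{g_n}+\frac{e_n}{\log\Lambda-1}.
\]
Hence $\gamma_+f_n$ is weakly relatively compact in $L^1(\lambda)$ over $Z_i$, and so is $\gamma_-f_n=\K\gamma_+f_n+r_n$. Over $Z_i$, therefore, $\beta_k(\gamma f_n)-\gamma f_n\to0$ in $L^1(\lambda)$ as $k\to\infty$, uniformly in $n$. The weak limit of $\gamma f_n$ must then be $b$.

The operator $\K$ is linear, continuous and local in $(t,y)$. So \eqref{bc} holds over each $Z_i$, and thus almost everywhere. Finally, $(a,a')\mapsto a\,h(a'/a)$ is convex and nonnegative, which gives the lower semicontinuity of $\int_0^tI$.
\end{proof}

The approximate solutions are provided by the next statement, which is proved in Section~\ref{secfix}.

\begin{proposition}\label{approx}
Assume \eqref{data}. There is a sequence $(f_n,\xi_n,\theta_n)$ as in Proposition~\ref{stab}, with $T_n=n$, which satisfies (H2), (H3) and the following.
\begin{itemize}
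\item[(a)] $\xi_n(0)=\xi_0$, $R_n(0)=\mathrm{Id}$, and $f_n(0)\to f_0$ in $L^1_{\rm loc}$.
\item[(b)] (H1) holds with the constant $E_0$.
\item[(c)] For every test field $\chi$, the function $\Pi_n(\cdot\,;\chi)$ is continuous, and \eqref{balance} holds with $\m=0$ up to an error at most $C\|\chi\|_\infty\|r_n\|_{L^1(\Sigma_-(0,t_2))}$, with $C$ independent of $n$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Property (c), the bound \eqref{energy} and (H3) imply (H4). Proposition~\ref{stab} yields a limit $(f,\xi)$ which satisfies the first two items of Definition~\ref{sol}. It also satisfies \eqref{entropy} without the term in $\m_t$, for every $t$.

By \eqref{energy}, along a subsequence, $\int v\otimes v\,(f_n-f)\,dv$ converges to a Radon measure $\m$ on $[0,\infty)\times\R^3$. Bounded velocities do not contribute to this limit, so $\m$ takes values in the nonnegative matrices. Let $\zeta\in C_c(\R^3;[0,1])$ and $0<\delta<1$. By \eqref{young},
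\[
H(f_n(t))\ge\iint_{\Omega_n(t)\times\{|v|\le\Lambda\}}M\,h(f_n/M)
+\iint_{\{|v|>\Lambda\}}\zeta(x)\Bigl(\frac{1-\delta}2|v|^2f_n-Me^{(1-\delta)|v|^2/2}\Bigr).
\]
Integrate against a function $\psi\ge0$ in $C_c([0,\infty))$. Let successively $n\to\infty$, $\Lambda\to\infty$, $\delta\to0$ and $\zeta\uparrow1$. We obtain
\[
\liminf_n\int\psi\,H(f_n)\,dt\ge\int\psi\,H(f)\,dt+\frac12\int\psi\,d(\tr\m).
\]
Together with (b) and Fatou's lemma, this shows that $\m=\m_t\,dt$ and that \eqref{entropy} holds for almost every $t$. We set $\m_t=0$ at the remaining times.

A test field for the limit motion is a test field for the $n$-th motion when $n$ is large. All terms in (c) converge, since \eqref{energy} rules out concentration at the times $t_1$ and $t_2$. This gives \eqref{balance}.
\end{proof}

\section{Lipschitz continuity of the momenta and the fixed point}\label{secfix}

We now prove Proposition~\ref{approx}. Throughout this section $n\ge5$ is fixed and time ranges over $[0,n]$.

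\subsection{The truncated model for a given motion}

Let $\Theta(s)=\min\{n,\ (1-\frac1n)s^++\frac1n\}$. This function is $(1-\frac1n)$-Lipschitz and takes values in $[\frac1n,n]$. For $s\ge0$, the value $\Theta(s)$ lies between $1$ and $s$. Hence $h(\Theta(s))\le h(s)$, and we claim that
\begin{equation}\label{theta}
|s-\Theta(s)|\le n^{-1/2}+\frac{h(s)-h(\Theta(s))}{\log(\sqrt n/2)}.
\end{equation}
Indeed, for $s\le\sqrt n$ the left side equals $|s-1|/n$. For $s\ge\sqrt n$ we have $h'\ge\log(\sqrt n/2)$ on $[\Theta(s),s]$.

Define $f_0^n=M\Theta(f_0/M)$ for $|x|+|v|\le n$, and $f_0^n=M$ elsewhere in $\Omega(0)\times\R^3$. Then $H(f_0^n)\le H(f_0)$, and $f_0^n\to f_0$ in $L^1_{\rm loc}$. For $f\ge0$ we use the truncation
\begin{equation}\label{trunc}
\theta=\mathbf 1_{\{|x|\le n,\ |v|^2+|v_*|^2\le n^2\}}\Bigl(1+\frac{f+f_*+f'+f'_*}n\Bigr)^{-2},
\end{equation}
and we write $\widetilde Q(f)=Q_\theta(f)$. For signed $f$ we put $\widetilde Q(f)=\widetilde Q(f^+)$. The product $\theta ff_*$ is a bounded and globally Lipschitz function of $(f,f_*,f',f'_*)$. Consequently $\widetilde Q(f)$ vanishes unless $|x|,|v|\le n$, and
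\[
|\widetilde Q(f)|\le C_n,\qquad\widetilde Q(f)\ge-C_nf^+,\qquad
\int|\widetilde Q(f)-\widetilde Q(\hat f)|\,dv\le C_n\int_{|v|\le n}|f-\hat f|\,dv .
\]
For a given $\xi\in C([0,n];\R^6)$ we consider the problem
\begin{equation}\label{frozen}
\T f=\widetilde Q(f)\ \text{ in }\OO\times\R^3,\qquad f(0)=f_0^n,\qquad
\gamma_-f=M(c)\,\Theta\bigl(\K\gamma_+f/M(c)\bigr).
\end{equation}

\begin{lemma}\label{solver}
Problem \eqref{frozen} has a unique solution $f=\mathcal S(\xi)$ with $\gamma f\in L^1(\lambda)$. There is $C$, depending on $n$ and on a bound for $\|\xi\|_\infty$, such that
\begin{equation}\label{gauss}
C^{-1}\mathbf 1_{\{|v|\le n\}}\le f\le Ce^{-|v|^2/3}\quad\text{in }\OO\times\R^3 .
\end{equation}
The map $\xi\mapsto\gamma\mathcal S(\xi)$ is continuous from $C([0,n];\R^6)$ to $L^1(\Sigma(0,n),\lambda)$.
\end{lemma}

\begin{proof}
Let $(G,b)\in L^1((0,n)\times\R^6)\times L^1(\Sigma_-(0,n),\lambda)$. This space does not depend on $\xi$. Let $f$ solve $\T f=G$, $f(0)=f_0^n$, $\gamma_-f=b$, as in Lemma~\ref{linear}, and set
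\[
\Phi_\xi(G,b)=\bigl(\widetilde Q(f),\ M\Theta(\K\gamma_+f/M)\bigr).
\]
We weight all $L^1$ norms by $e^{-\kappa t}$, with $\kappa=2C_n$. Denoting differences by $\delta$, we get from \eqref{l1}
\[
\|\delta\Phi_\xi\|\le C_n\|\delta f\|+(1-\tfrac1n)\|\gamma_+\delta f\|\le(1-\tfrac1n)\bigl(\|\delta G\|+\|\delta b\|\bigr).
\]
So $\Phi_\xi$ is a contraction, uniformly in $\xi$, and its fixed point gives the solution. By Lemma~\ref{linear}, $\Phi_\xi(G,b)$ is continuous in $\xi$ for each $(G,b)$. Hence the fixed point depends continuously on $\xi$. By Lemma~\ref{linear} again, so does $\gamma_+f$.

At the start of a segment, $f$ lies between $\frac1n$ and $n$ times either $M(v)$ or $M(v-u)$. The bounds on $\widetilde Q$ then give \eqref{gauss}.
\end{proof}

\subsection{The entropy identity}

The boundary condition in \eqref{frozen} does not conserve mass exactly. To keep an exact entropy identity, we replace the force density $F$ by
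\[
\widetilde F=F-\tfrac12\,j\,u,\qquad
j:=\int\gamma f\,c\cdot\nu\,dc=-\int_{c\cdot\nu<0}r\,|c\cdot\nu|\,dc,\qquad r:=\gamma_-f-\K\gamma_+f .
\]

\begin{lemma}\label{ent}
Let $f=\mathcal S(\xi)$. There is a function $\Delta(t)\ge0$ such that, for all $t\le n$,
\begin{gather}
H(f(t))+\int_0^t\bigl(D_\theta(f)+\alpha I(f)+\Delta\bigr)+\int_0^t\!\!\int_{\partial S_0}u\cdot\widetilde F\,dS\le H(f_0),\label{entn}\\
\|r\|_{L^1(\Sigma_-(0,t))}\le|\partial S_0|\,t\,n^{-1/2}+\frac1{\log(\sqrt n/2)}\int_0^t\Delta .\label{res}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{gauss}, $\log(f/M)$ is bounded on the support of $\widetilde Q(f)$, and Green's formula applies to $Mh(f/M)$. The symmetries of $\theta$ give $\iint\widetilde Q(f)\log(f/M)=-D_\theta(f)$. On the boundary, $\log(M(c)/M(v))=u\cdot(v-u/2)$, so
\[
M(v)\,h\Bigl(\frac{\gamma f}{M(v)}\Bigr)=M(c)\,h\Bigl(\frac{\gamma f}{M(c)}\Bigr)+\gamma f\;u\cdot\Bigl(v-\frac u2\Bigr)+M(v)-M(c).
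\]
We integrate this against $c\cdot\nu\,dc\,dS$. The second term on the right gives $\int u\cdot\widetilde F\,dS$. The last two give $-\int u\cdot R\nu\,dS$, which vanishes because $u$ is divergence free.

Let $g=\gamma_+f/M(c)$ and $\hat g=(1-\alpha)g+\alpha\av g$. The first term gives
\[
\frac1{\sqrt{2\pi}}\int_{\partial S_0}\av{h(g)-h(\hat g)}\,dS+\Delta,\qquad
\Delta:=\frac1{\sqrt{2\pi}}\int_{\partial S_0}\av{h(\hat g)-h(\Theta(\hat g))}\,dS\ge0 .
\]
By convexity, $\av{h(\hat g)}\le(1-\alpha)\av{h(g)}+\alpha h(\av g)$. This proves \eqref{entn}. Up to the specular change of variable, $r=M(c)(\Theta(\hat g)-\hat g)$. So \eqref{res} follows from \eqref{theta}.
\end{proof}

\subsection{The fixed point}

\begin{proof}[Proof of Proposition~\ref{approx}]
On $C([0,n];\R^6)$ define
\[
\mathcal I(\xi)(t)=\xi_0+\int_0^t\!\!\int_{\partial S_0}(\widetilde F,\ Ry\times\widetilde F)\,dS,
\]
where $\widetilde F$ is computed from $\mathcal S(\xi)$. By \eqref{gauss}, $\mathcal I$ maps bounded sets to bounded sets of Lipschitz curves, which are relatively compact. By Lemma~\ref{solver}, $\mathcal I$ is continuous.

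Suppose that $\xi=\tau\mathcal I(\xi)$ with $0<\tau\le1$. Then $\xi$ is Lipschitz, and \eqref{motion} gives
\[
\dot K=V\cdot\dot P+\omega\cdot\dot L=\tau\int_{\partial S_0}u\cdot\widetilde F\,dS .
\]
Since $\xi(0)=\tau\xi_0$, inequality \eqref{entn} yields $K(t)\le E_0$. This bounds $\xi$. By Lemma~\ref{schaefer}, $\mathcal I$ has a fixed point $\xi_n$. We set $f_n=\mathcal S(\xi_n)$ and define $\theta_n$ by \eqref{trunc}.

Property (a) is clear. For $\tau=1$, \eqref{entn} gives (b) and $\int_0^n\Delta\le E_0$. Then \eqref{res} gives (H3). The bound \eqref{energy} uses only (b). It shows that $f_n+f_{n*}+f_n'+f'_{n*}$ is bounded in $L^1_{\rm loc}$, so $\theta_n\to1$ locally in measure.

Collisions conserve momentum. So for any compactly supported $C^1$ field $\chi(t,x)$, Green's formula reads
\begin{equation}\label{gasmom}
\Bigl[\iint f_n\,v\cdot\chi\Bigr]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_{\partial S_0}F\cdot\chi\,dS
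=\int_{t_1}^{t_2}\!\!\iint f_n\,(v\cdot\partial_t\chi+v\otimes v:\nabla\chi).
\end{equation}
If $\chi$ is a test field, the fixed point equation and the identity $P\cdot(a_2\times V)=0$ give
\[
\frac d{dt}\bigl(P\cdot(a_1+a_2\times X)+L\cdot a_2\bigr)
=P\cdot(\dot a_1+\dot a_2\times X)+L\cdot\dot a_2+\int_{\partial S_0}\widetilde F\cdot\chi\,dS .
\]
Adding this to \eqref{gasmom}, we obtain \eqref{balance} with $\m=0$ and the error $-\frac12\iint j\,u\cdot\chi\,dS\,dt$. Since $u$ is bounded on the body in terms of $E_0$, this is (c).

Finally, let $\tilde\nu\in C^1_c(\R^3;\R^3)$ extend $\nu$, and take $\chi=R\,\tilde\nu(R^\top(x-X))$ in \eqref{gasmom}. On the surface,
\[
F\cdot\chi=\int\gamma f_n\,(c\cdot\nu)^2\,dc+j\,u\cdot R\nu .
\]
The $C^1$ norm of $\chi$ and the radius of its support at each time are bounded in terms of $E_0$. So \eqref{energy} gives
\[
\int_{\Sigma(t,t+1)}\gamma f_n\,|c\cdot\nu|\,d\lambda\le C\bigl(1+\|r_n\|_{L^1(\Sigma_-(0,t+1))}\bigr),
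\]
with $C$ independent of $n$ and $t$. This proves (H2).
\end{proof}

\section{Large-time behaviour of the body}\label{secrest}

We use the classical description of collision equilibria (see \cite{Per}). If $\phi\ge0$ satisfies $\int(1+|v|^2)\phi\,dv<\infty$ and $\phi'\phi'_*=\phi\phi_*$ almost everywhere, then $\phi$ is either zero or a Maxwellian. In the second case $\log\phi$ is a polynomial of degree two.

\begin{lemma}\label{rigid}
Let $\xi$ be continuous, let $B>0$ almost everywhere, and let $\R^3\setminus S_0$ be connected. If $f$ is a mild solution of \eqref{boltz} with $\sup_tH(f(t))<\infty$ and $D(f)=0$ for almost all $t$, then $f=M$ in $\OO\times\R^3$.
\end{lemma}

\begin{proof}
For almost every $(t,x)\in\OO$, the function $f(t,x,\cdot)$ is zero or a Maxwellian. So $Q(f)=0$, and $f$ is constant on segments. Call a time $t$ good if this alternative holds for almost every $x\in\Omega(t)$.

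Let $W\times U\subset\OO$ be the product of an open interval and an open ball. For good times $t_1\ne t_2$ in $W$ and almost every $(x_1,x_2)\in U^2$,
\begin{equation}\label{two}
f\Bigl(t_1,x_1,\frac{x_2-x_1}{t_2-t_1}\Bigr)=f\Bigl(t_2,x_2,\frac{x_2-x_1}{t_2-t_1}\Bigr).
\end{equation}
Whether the left side vanishes depends only on $x_1$, and whether the right side vanishes depends only on $x_2$. So on $W\times U\times\R^3$ either $f=0$ almost everywhere or $f>0$ almost everywhere. Since $\OO$ is connected and $H(f)<\infty$, the second case always holds.

The logarithm of \eqref{two} is a polynomial of degree at most two in $x_2$ on the left, and in $x_1$ on the right. We interpolate in $x_2$, at nodes for which \eqref{two} holds for almost every $x_1$. This shows that the logarithm is a polynomial in $(x_1,x_2)$. A polynomial in $v$ is determined by its values on an open set. Hence $\log f(t_1,x,v)=p(x,v)$ almost everywhere in $U\times\R^3$, for some polynomial $p$. For the same reason, \eqref{two} gives
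\[
\log f(t,x,v)=p\bigl(x-(t-t_1)v,\,v\bigr)\quad\text{almost everywhere in }W\times U\times\R^3 .
\]

By connectedness, $\log(f/M)$ is a single polynomial $q(t,x,v)$ on $\OO\times\R^3$. For almost every $(t,v)$ we have $\int_{\Omega(t)}h(e^q)\,dx<\infty$. A nonzero polynomial in $x$ stays away from zero on a set of infinite measure. Therefore $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rest}]
Let $t_n\to\infty$ and $s_n=t_n-1$. It is enough to prove the assertions along a subsequence of $(t_n)$. Set
\[
f_n(t,x,v)=f(s_n+t,\ X(s_n)+x,\ v),\qquad\xi_n(t)=\xi(s_n+t),\qquad R_n(0)=R(s_n),
\]
with $\theta_n=1$ and $r_n=0$. Hypotheses (H1)--(H3) follow from Definition~\ref{sol}. Hypothesis (H4) follows from \eqref{balance}, \eqref{energy} and $\tr\m_t(\R^3)\le2E_0$.

Let $(f_\infty,\xi_\infty)$ be the limit given by Proposition~\ref{stab}. Since $\int_{s_n}^\infty D(f)\to0$, we have $D(f_\infty)=0$. By Lemma~\ref{rigid}, $f_\infty=M$ outside the limit body. Continuity along lines extends this to every time and to the traces. The convergence of $f_n(1)$ is then the assertion about the gas.

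Let $w(t,y)=R_\infty^\top u_\infty(t,X_\infty+R_\infty y)$, so that $\gamma f_\infty=M(c+w)$. Condition \eqref{bc} implies that the mass flux through the surface vanishes:
\[
0=\int M(c+w)\,c\cdot\nu\,dc=-w\cdot\nu .
\]
As $w$ is continuous, $w\cdot\nu=0$ for all $(t,y)$. Since $(\xi_n,R_n)(1)\to(\xi_\infty,R_\infty)(1)$, the normal velocity of the surface at time $t_n$ tends to zero uniformly.

Because $w$ is tangent, $M(c+w)$ is invariant under specular reflection. If $\alpha>0$, condition \eqref{bc} now says that $M(c+w)/M(c)$ is constant on a half-space, which forces $w=0$. For any $\alpha$, a nonzero rigid field tangent to $\partial S_0$ generates a group of motions preserving the compact set $S_0$. Such a group consists of the rotations about an axis. So $w=0$ also when $S_0$ is not a body of revolution.

In both cases the rigid field $u_\infty(1,\cdot)$ vanishes on the whole surface of the body. Hence $\xi(t_n)\to\xi_\infty(1)=0$.
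\end{proof}

\appendix
\section{Free transport outside a moving body}

In this appendix $\xi$ is continuous, so the motion is $C^1$. A \emph{hit} is a point where a line meets the surface of the body. We identify it with a point of $\Sigma$ by \eqref{coord}.

\begin{lemma}\label{lines}
(i) Almost every line has no hit at time $0$, has $c\cdot\nu\ne0$ at all its hits, and has finitely many hits in bounded time. For measurable $\varphi\ge0$,
\begin{equation}\label{area}
\int_\Sigma\varphi\,d\lambda=\iint\sum_{\text{\rm hits of the line }(x,v)}\varphi\ \ dx\,dv .
\end{equation}

(ii) If $g$ is absolutely continuous along lines, then
\begin{equation}\label{green}
\iint g(t_2)+\int_{\Sigma_+(t_1,t_2)}\gamma g\,d\lambda
=\iint g(t_1)+\int_{\Sigma_-(t_1,t_2)}\gamma g\,d\lambda+\int_{t_1}^{t_2}\!\!\iint\T g,
\end{equation}
provided the three integrals on the right converge absolutely.

(iii) Let $g$, $g_0$, $b$ be bounded and $G\in L^1_{\rm loc}([0,\infty)\times\R^6)$, with $g$, $g_0$, $G$ vanishing inside the body. Suppose that, for all $\varphi\in C_c^1([0,\infty)\times\R^6)$,
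\[
\iiint(g\,\T\varphi+G\varphi)+\iint g_0\,\varphi(0)=\int_{\Sigma_+}b\varphi\,d\lambda-\int_{\Sigma_-}b\varphi\,d\lambda .
\]
Then $g$ has a representative which is absolutely continuous along lines, with $\T g=G$, $g(0)=g_0$ and $\gamma g=b$.
\end{lemma}

\begin{proof}
(i) Fix $v$. The hits of the line $(x,v)$ are the preimages of $x$ under the $C^1$ map $(t,y)\mapsto X(t)+R(t)y-tv$. Its Jacobian is $|(u-v)\cdot R\nu|=|c\cdot\nu|$. Almost every $x$ is a regular value, and the preimages of a regular value are isolated. We apply the area formula, integrate in $v$, and change the variable $v$ to $c$ at fixed $(t,y)$. This gives \eqref{area}.

(ii) A line enters the body at hits in $\Sigma_+$ and leaves it at hits in $\Sigma_-$. We add the fundamental theorem of calculus over the segments of a line, and integrate using \eqref{area}. Applied first to $|g|$, this shows that the left side converges absolutely.

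(iii) Take $\varphi=\zeta(t)\psi(x-tv,v)$, with $\zeta$ in a countable dense set, and use \eqref{area}. Along almost every line, $g$ starts from $g_0$, and its distributional derivative is $G$ plus a Dirac mass $\mp b$ at each hit in $\Sigma_\pm$. Since $g$ vanishes on the inner side of each hit, its limit on the outer side is $b$.
\end{proof}

\begin{lemma}\label{linear}
Let $T>0$, $G\in L^1((0,T)\times\R^6)$, $b\in L^1(\Sigma_-(0,T),\lambda)$ and $g_0-M\in L^1(\Omega(0)\times\R^3)$. There is a unique $g$, absolutely continuous along lines, such that $\T g=G$ outside the body, $g(0)=g_0$ and $\gamma_-g=b$. Its trace $\gamma_+g$ belongs to $L^1(\lambda)$. For a fixed motion, and in $L^1$ norms weighted by $e^{-\kappa t}$ with $\kappa>0$, differences of solutions satisfy
\begin{equation}\label{l1}
\kappa\|\delta g\|+\|\gamma_+\delta g\|\le\|\delta g_0\|+\|\delta G\|+\|\delta b\| .
\end{equation}
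If $\xi_k\to\xi$ uniformly and the data are fixed, then $g_k\to g$ in $L^1_{\rm loc}([0,T]\times\R^6)$ and $\gamma_+g_k\to\gamma_+g$ in $L^1(\lambda)$.
\end{lemma}

\begin{proof}
The solution is obtained by integrating $G$ along each segment from its starting point. Formula \eqref{green} for $e^{-\kappa t}|\delta g|$ gives \eqref{l1}. Comparing $g$ with the solution $M(v)$ shows that $\gamma_+g\in L^1(\lambda)$.

Estimate \eqref{l1} is uniform with respect to the motion. For the last assertion we may therefore assume that $G$, $b$ and $g_0-M$ are continuous with compact support. Then $|g_k|\le Ce^{-|v|^2/3}$, uniformly in $k$.

Consider a point of $\OO\times\R^3$ or of $\Sigma_+$. For almost every such point, the line through it satisfies Lemma~\ref{lines}(i) for the limit motion. Near the surface, the signed distance from the corresponding line to the $k$-th body converges in $C^1$ as a function of time, and its limit has only simple zeros. So the starting point of the segment through our point converges as $k\to\infty$, in the coordinates \eqref{coord} if it is a hit. Hence $g_k\to g$ and $\gamma_+g_k\to\gamma_+g$ almost everywhere. We conclude by dominated convergence.
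\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} L. Arkeryd, C. Cercignani, \emph{A global existence theorem for the initial-boundary-value problem for the Boltzmann equation when the boundaries are not isothermal}, Arch. Ration. Mech. Anal. 125 (1993).
\end{thebibliography}

\end{document}
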